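\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf DISCONNECTION OF DISCRETE CYLINDERS\\ WITH BASES OF LARGE DEGREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We find the limit law of the time at which simple random walk disconnects the cylinder $G\times\IZ$, for well-mixing regular bases $G$ whose degree $D$ tends to infinity. This time is of order $|G|^2(\log D)^2/D$. Its fluctuations come from the maximum of Brownian local time, and the constant in front is given by a crossing threshold for Bernoulli site percolation. The constant is explicit for the hypercube, for the complete graph, and for near-Ramanujan graphs of any diverging degree.
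\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article deals with the time that simple random walk needs to cut a cylinder $G\times\IZ$ in two, when the finite graph $G$ has a large degree. The disconnection time was first studied in \cite{DS06} for the torus $G=(\IZ/N\IZ)^d$, where it has rough order $|G|^2$. For this base and $d\ge2$, tightness in scale $|G|^2$ was proved in \cite{S09b}, \cite{S09c}. Convergence in law was obtained in \cite{LLW}, with the help of the sharpness of the phase transition for the vacant set of random interlacements \cite{DGRST}. Benjamini conjectured that the rough order $|G|^2$ is common to all connected bases of bounded degree, and \cite{S08} confirms this for large classes of them. In all these works the degree stays bounded. They leave open what happens otherwise, and as far as we know even the order of magnitude over the hypercube had not been determined. We answer this question, with exact constants, for well-mixing bases of diverging degree.

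\medskip
The setting is as follows. For $N\ge1$, $G=G_N$ is a finite connected simple graph with $n=n_N$ vertices, all of degree $D=D_N$, and $D\to\infty$. A finite subset of
\begin{equation}\label{0.1}
E=G\times\IZ
\end{equation}
disconnects $E$ if, for large $M$, no path in its complement joins $G\times\{-M\}$ to $G\times\{M\}$. We run simple random walk on $E$ from an arbitrary site of $G\times\{0\}$, and write $T_N$ for the number of steps after which its trace first disconnects $E$. With $L(v,s)$, $v\in\IR$, $s\ge0$, the jointly continuous local time of standard Brownian motion, we set
\begin{equation}\label{0.2}
\zeta=\inf\{s\ge0;\ \sup_v L(v,s)\ge1\}.
\end{equation}

Let $Y$ be the continuous time walk on $G$ that crosses each edge at rate $1$, and let $\lambda$ be its spectral gap. We measure mixing by the excess time that $Y$ spends next to a given vertex:
\begin{equation}\label{0.3}
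\Theta=\frac1D+\max_{x,y\in G}\int_0^\infty\Big|\IP_y[Y_r\sim x]-\frac Dn\Big|\,dr .
\end{equation}
Our first two results assume that
\begin{equation}\label{0.4}
\Theta\,\log n=o(\log D).
\end{equation}
This holds whenever $\lambda/\log n\to\infty$, see (\ref{1.1}). It also holds for the hypercube, although there $\lambda=2$.

\medskip
Finally we consider Bernoulli site percolation on $E$ with parameter $p$, and put
\begin{equation}\label{0.5}
\pi(p,m)=\IP[\mbox{an open path in $G\times[0,m]$ joins $G\times\{0\}$ to $G\times\{m\}$}].
\end{equation}
We define $p_N$ by $\pi(p_N,n)=\frac12$. We also write $\chi(p)$ for the mean size of the cluster of a given vertex in site percolation on $G$, this vertex being declared open. Our main result is

\begin{theorem}\label{theo0.1}
Assume that the graphs $G_N$ are vertex-transitive and satisfy {\rm(\ref{0.4})}. Then, with $u=\log(1/p_N)$,
\begin{equation}\label{0.6}
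\frac{D}{2\,n^2u^2}\;T_N\ \mbox{ converges in distribution to }\zeta .
\end{equation}
Moreover
\begin{equation}\label{0.7}
\frac14\le\liminf_N\frac u{\log D}\le\limsup_N\frac u{\log D}\le1 .
\end{equation}
If in addition $\log\log n=o(\log D)$, then $u/\log(1/\wh p\,)\to1$, where $\wh p$ solves $2\wh p\,\chi(\wh p\,)=1$.
\end{theorem}

When small sets expand well, transitivity is not needed and $u$ is explicit. We write $\Gamma(F)$ for the set of vertices of $G$ with a neighbor in $F$. The expansion we require is that for some $\kappa=D^{o(1)}$,
\begin{equation}\label{0.8}
|F\cup\Gamma(F)|\ge\kappa^{-1}\min\{D|F|,n\},\ \mbox{ for all $F\subseteq G$ with $|F|\le D^3$}.
\end{equation}

\begin{theorem}\label{theo0.2}
If {\rm(\ref{0.4})} and {\rm(\ref{0.8})} hold, then {\rm(\ref{0.6})} holds with
\begin{equation}\label{0.9}
u=\min\{\log D,\ \tfrac12\log n\}.
\end{equation}
In particular, for the hypercube $G=\{0,1\}^D$,
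\begin{equation}\label{0.10}
\frac{D}{4^D(\log D)^2}\;T_N\ \mbox{ converges in distribution to }2\zeta .
\end{equation}
\end{theorem}

Since $\Theta\ge1/D$, condition (\ref{0.4}) limits the size of the base: $\log n=o(D\log D)$. Our last result has no such limitation. We denote by $\sigma$ the largest absolute value of an eigenvalue of the adjacency matrix of $G$, the top eigenvalue $D$ being excluded.

\begin{theorem}\label{theo0.3}
If $\sigma\le D^{1/2+o(1)}$, then {\rm(\ref{0.6})} holds with $u$ as in {\rm(\ref{0.9})}. In particular, for the complete graph on $n$ vertices, $T_N/(n(\log n)^2)$ converges in distribution to $\zeta/2$.
\end{theorem}

The hypothesis on $\sigma$ holds with probability tending to one for a uniformly random $D$-regular graph with $D\le n/2$, cf.~\cite{CGJ}, \cite{TY}. Theorem \ref{theo0.3} therefore covers typical regular bases, however slowly their degree diverges.

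\medskip
Informally, the cylinder is disconnected once some level has received $nu$ visits. The sites near that level are then unvisited with probability about $e^{-u}$, and can no longer carry a vertical path. The variable $\zeta$ first appeared in this context in \cite{S09b}. For the torus of fixed dimension $d$, the limit of $T_N/|G|^2$ found in \cite{LLW} is $u_*^2\,\zeta/(d+1)$, with $u_*$ the critical level of interlacement percolation on $\IZ^{d+1}$. Since $D=2d$, and $u_*\sim\log d$ for large $d$ by \cite{S11}, this agrees with (\ref{0.6}) and (\ref{0.9}). The time scale $n\log D$ also governs the fragmentation of the vacant set of the walk on the hypercube itself, see \cite{CF}.

\medskip
We do not treat all regular bases. Remark \ref{rem4.1} shows that (\ref{0.6}) fails without some mixing assumption, and that (\ref{0.9}) can fail without (\ref{0.8}). The bounded degree case is outside the scope of our method.

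\medskip
Here are the main steps of the proofs. We attach to each site $w$ of $E$ the time $\xi_w$ that the continuous time walk spends at neighbors of $w$ before it first visits $w$. By a theorem of Meyer \cite{M71}, the $\xi_w$ are independent exponential variables, see Lemma \ref{lem3.1}. The same principle underlies the soft local times of \cite{PT}. Thus $w$ is unvisited as long as the time spent next to $w$ stays below $\xi_w$. As in \cite{S09a}, we then condition on information about the vertical motion, and its local time sets the density of the trace at each height. Because the degree is large, the time spent next to $w$ is close to a multiple of this local time, see Proposition \ref{prop3.3}. The vacant set is in this way squeezed between two Bernoulli configurations. The $\xi_w$ do depend on the vertical motion, but this does no harm, as we only use percolation events of probability close to one.

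\medskip
It remains to understand vertical crossings for Bernoulli percolation, with a margin $D^{\pm\ve}$ on the parameter. For transitive bases we adapt the finite size criterion of \cite{DT}, and show that the crossing threshold hardly depends on the height to be crossed. In Theorem \ref{theo0.3} the base may be so large that the comparison with the local time fails at some sites. We show that these sites are sparse on every level, and that crossings survive the removal of any sparse set.

\medskip
Section 1 sets up notation, and reduces (\ref{0.6}) to two statements that relate disconnection to the local time of the vertical component.

\medskip
Section 2 is about Bernoulli percolation only. Its main results are Propositions \ref{prop2.1}, \ref{prop2.5} and \ref{prop2.6}.

\medskip
Section 3 compares the vacant set with Bernoulli percolation.

\medskip
Section 4 completes the proofs of the three theorems.

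\medskip
The letters $c,C$ stand for positive constants that do not depend on $N$. They may depend on the sequence $(G_N)$ and on the fixed parameters $s,\ve,\eta,A$, and may change from line to line. Inequalities are claimed for large $N$ only.

\section{Notation and reduction to local times}

We call $G\times\{z\}$ the level $z$ of $E$. For $U\subseteq E$, we write $\partial U$ for the set of sites outside $U$ with a neighbor in $U$. A path crosses an interval $I$ of $\IZ$ if it stays in $G\times I$ and joins its two extreme levels. A percolation parameter larger than $1$ is to be read as $1$. We often use the Chernoff bound: a binomial variable with mean $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

\medskip
The generator of $Y$ is $\cL f(x)=\sum_{y\sim x}(f(y)-f(x))$. The integrand in (\ref{0.3}) is at most $\min\{1,\sqrt D\,e^{-\lambda r}\}$, and $\lambda\le2D$, so that
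\begin{equation}\label{1.1}
\Theta\le(3+\log D)/\lambda .
\end{equation}

Let $Z$ be a walk on $\IZ$, independent of $Y$, which starts at $0$ and crosses each edge at rate $1$. Then $X=(Y,Z)$ has total jump rate $D+2$, and its jump chain is simple random walk on $E$. We write $\ov T$ for the time at which the trace of $X$ first disconnects $E$.

\medskip
Throughout, $u=u_N$ denotes a sequence such that
\begin{equation}\label{1.2}
c\log D\le u\le2\log D .
\end{equation}
Given $s>0$, we set
\begin{equation}\label{1.3}
h=\frac{nu}D,\qquad t=2h^2s,\qquad \ell_z=\int_0^t1\{Z_r=z\}\,dr,\ \mbox{ for }z\in\IZ .
\end{equation}
Note that $u\le h\le n$, and in particular $h\to\infty$. We also introduce, for $A>0$, the event
\begin{equation}\label{1.4}
\cR_A=\Big\{\max_{r\le t}|Z_r|<Ah,\ \max_z\ell_z\le Ah\Big\}.
\end{equation}

\begin{lemma}\label{lem1.1}
Fix $s>0$. For each $N$ one can realize $Z$ and a Brownian motion on the same space, so that $\sup_z|\ell_z/h-L(z/2h,s)|\to0$ in probability. Moreover $\liminf_N\IP[\cR_A]\to1$ as $A\to\infty$.
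\end{lemma}

\begin{proof}
Let $\wh L^z_k$ be the number of visits of the jump chain of $Z$ to $z$ before step $k$. By \cite{CR}, this chain can be coupled with a Brownian motion with local time $L'$ so that $\sup_z|\wh L^z_k-L'(z,k)|=o(k^{1/2})$, almost surely. We take $L(v,r)=L'(2hv,4h^2r)/2h$, which is again a Brownian local time.

Let $0<\eta<s$ and $k_\pm=\lfloor4h^2(s\pm\eta)\rfloor$. With probability tending to one, the number of jumps of $Z$ up to time $t$ lies in $[k_-,k_+)$. Then $\ell_z$ lies between the sums of the first $\wh L^z_{k_-}$ and of the first $\wh L^z_{k_+}$ holding times at $z$. The holding times are independent exponential variables with mean $\frac12$, and are independent of the chain. The range of the chain up to step $k_+$ and $\max_z\wh L^z_{k_+}$ are both tight in scale $h$. When they are at most $Ah$, each of the above sums is within $\eta h$ of its mean, except with conditional probability $Ce^{-ch}$. A union bound over $z$ and the uniform continuity of $L$ on $\IR\times[0,2s]$ give the first claim, upon letting $\eta\to0$. The second claim follows as well.
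\end{proof}

\begin{proposition}\label{prop1.2}
Assume {\rm(\ref{1.2})}, and that for all $s,\eta>0$ and all small $\ve>0$,
\begin{align}
&\lim_N\IP\big[\,\ov T\le t,\ \max_z\ell_z\le(1-\ve)h\big]=0,\label{1.5}\\
&\lim_N\IP\big[\,\ov T>t,\ \ell_z\ge(1+\ve)h\mbox{ on at least $\eta h$ consecutive levels}\big]=0.\label{1.6}
\end{align}
Then {\rm(\ref{0.6})} holds.
\end{proposition}

\begin{proof}
Write $L^*(s)=\sup_vL(v,s)$. By scaling, $\IP[L^*(s)=1]=0$ for all but countably many $s$, and we fix such an $s$. Lemma \ref{lem1.1} and (\ref{1.5}) give
\[
\liminf_N\IP[\,\ov T>t]\ge\IP[L^*(s)<1-2\ve],\ \mbox{ for all small }\ve .
\]
On $\{L^*(s)>1\}$ there are $\ve,\eta>0$ such that $L(\cdot,s)>1+2\ve$ on an interval of length $\eta$. So Lemma \ref{lem1.1} and (\ref{1.6}) give $\liminf_N\IP[\,\ov T\le t]\ge\IP[L^*(s)>1]$. Hence $\IP[\,\ov T\le2h^2s]$ converges to $\IP[L^*(s)\ge1]=\IP[\zeta\le s]$. In other words $\ov T/2h^2$ converges in distribution to $\zeta$.

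Now $T_N$ is the number of jumps of $X$ up to time $\ov T$, and these jumps form a Poisson process of rate $D+2$. By the functional law of large numbers, $T_N/(2Dh^2)$ has the same limit. This is (\ref{0.6}), since $2Dh^2=2n^2u^2/D$.
\end{proof}

\section{Some results on vertical crossings}

This section locates the threshold for vertical crossings in Bernoulli site percolation on $E$. We say that a sequence $u$ is {\it critical} if it satisfies (\ref{1.2}) and if, for all $\ve,\eta,A>0$,
\begin{equation}\label{2.1}
\lim_N\pi\big(D^\ve e^{-u},\lceil An\rceil\big)=1,\qquad
\lim_N\pi\big(D^{-\ve}e^{-u},\lfloor\eta h\rfloor\big)=0 .
\end{equation}
Note that $\pi(p,m)$ increases with $p$ and decreases with $m$. We begin with transitive bases.

\begin{proposition}\label{prop2.1}
Under the assumptions of Theorem {\rm\ref{theo0.1}}, the sequence $u=\log(1/p_N)$ is critical and satisfies {\rm(\ref{0.7})}. Moreover $|u-\log(1/\wh p\,)|\le\log\log n+C$.
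\end{proposition}

The proof uses three lemmas, in which $G$ is vertex-transitive and $H\ge1$ is an integer. We fix a root $o$ on level $0$. A path from $o$ is called {\it admissible} if all its sites other than $o$ are open. We write $\theta(p,H)$ for the probability that an admissible path in $G\times(-H,H]$ joins $o$ to level $H$.

\begin{lemma}\label{lem2.2}
For integers $k,m\ge1$,
\begin{equation}\label{2.2}
\pi(2kp,m)\ge1-\Big(\frac mH+2\Big)\big(1-\theta(p,H)\big)^k .
\end{equation}
\end{lemma}

\begin{proof}
Take two groups of $k$ configurations, all independent and with parameter $p$. Their union has parameter at most $2kp$. Pick a site $w_0$ on level $-1$. Given $w_i$ on level $iH-1$, look for a path from $w_i$ to level $(i+1)H-1$ within the levels of $((i-1)H-1,(i+1)H-1]$, open except possibly at $w_i$ in one of $k$ configurations. Use the first group when $i$ is even and the second when $i$ is odd. If such a path is found, let $w_{i+1}$ be its endpoint.

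The slabs used for values of $i$ of the same parity are disjoint. By transitivity, each step thus fails with conditional probability $(1-\theta(p,H))^k$. After $\lceil(m+1)/H\rceil$ successful steps we have a path from level $-1$ to a level at least $m$, which is open in the union except possibly at $w_0$. It contains an open crossing of $[0,m]$.
\end{proof}

The next lemma adapts the argument of \cite{DT}. For $o\in S\subseteq G\times(-H,H)$, let $C_S$ be the set of sites joined to $o$ by an admissible path in $S$, and put
\begin{equation}\label{2.3}
\varphi_p(S)=p\,\IE\big[|\partial C_S\setminus S|\big],\qquad
q_H=\sup\{p;\ \varphi_p(S)<1\mbox{ for some such $S$}\}.
\end{equation}
The choice $S=\{o\}$ shows that $q_H\ge1/(D+2)$.

\begin{lemma}\label{lem2.3}
For $a>1$ and integers $j\ge1$,
\begin{equation}\label{2.4}
\pi(q_H/a,\,jH)\le n\,a^{-j},\qquad\theta(2q_H,H)\ge\tfrac14 .
\end{equation}
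Moreover $q_1=\wh p$.
\end{lemma}

\begin{proof}
There are finitely many sets $S$, so one of them has $\varphi_{q_H}(S)\le1$. As $\varphi_p(S)/p$ is non-decreasing in $p$, we get $\varphi_p(S)\le1/a$ for $p=q_H/a$. Let $b_j$ be the probability that an admissible path joins $o$ to a level $z$ with $|z|\ge jH$. The site $y$ that follows the last visit of such a path to $C_S$ is open and belongs to $\partial C_S\setminus S$. The rest of the path avoids $C_S\cup(\partial C_S\cap S)$, and the value of $C_S$ is determined by the sites of this set. Since $y$ is within $H$ levels of $o$, conditioning on $C_S$ gives $b_j\le\varphi_p(S)\,b_{j-1}$, with $b_0=1$. As $\pi(p,jH)\le nb_j$, the first inequality follows.

For the second one we may assume that $2q_H<1$. Let $\ov\theta(p)$ be the probability that an admissible path joins $o$ to one of the levels $\pm H$. By reflection, $\theta(p,H)\ge\ov\theta(p)/2$. Let $K$ be the set of sites joined to the levels $\pm H$ by an open path in $(G\times[-H,H])\setminus\{o\}$, and let
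\[
\cS=\big(G\times(-H,H)\big)\setminus(K\cup\partial K).
\]
The event defining $\ov\theta$ fails exactly when $o\in\cS$. Given $K$, the sites of $\cS$ are still independent with parameter $p$. When $o\in\cS$, a site of $\partial C_\cS\setminus\cS$ is not in $K$, so it lies in $\partial K$ or on a level $\pm H$. It is therefore closed and pivotal. For $p>q_H$, Russo's formula gives
\[
\ov\theta{}'(p)\ge p^{-1}\,\IE\big[\varphi_p(\cS)\,1\{o\in\cS\}\big]\ge(1-\ov\theta(p))/p .
\]
Hence $1-\ov\theta(p)\le q_H/p$, and $\ov\theta(2q_H)\ge\frac12$.

Finally let $H=1$. Then $\varphi_p(S)=\varphi'+2p\,\IE[|C_S|]$, where $\varphi'$ is the contribution of the sites of level $0$. When $S$ is the whole level, $\varphi_p(S)=2p\chi(p)$. For any $S$, the last visit decomposition used above gives $\chi(p)\le\IE[|C_S|]+\varphi'\chi(p)$. So $\varphi_p(S)<1$ implies $2p\chi(p)<1$. It follows that $q_1=\wh p$.
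\end{proof}

The third lemma is a second moment bound on oriented paths, in the manner of \cite{CD}.

\begin{lemma}\label{lem2.4}
If $H\le n/D$, then $\theta(9\sqrt\Theta,H)\ge\frac12$.
\end{lemma}

\begin{proof}
Let $W_i$, $i\ge0$, be discrete time simple random walk on $G$, started at the vertex $x$ with $o=(x,0)$, and let $P$ be its transition matrix. The number of jumps of $Y$ up to time $2H/D$ is Poisson with mean $2H$, and is at least $H$ with probability at least $\frac12$. Therefore
\[
\sum_{i=1}^HP^i(x,x)=\frac1D\sum_{i=0}^{H-1}\IP[W_i\sim x]\le2\int_0^{2H/D}\IP_x[Y_r\sim x]\,dr\le2\Big(\Theta+\frac{2H}n\Big)\le6\Theta .
\]
By transitivity and the Cauchy--Schwarz inequality, all entries of $P^i$ are at most $P^{2\lfloor i/2\rfloor}(x,x)$. The entries of $P$ are at most $1/D$. Hence
\begin{equation}\label{2.5}
\sum_{i=1}^H\max_{y,y'}P^i(y,y')\le13\,\Theta .
\end{equation}

Consider the path $o,(W_1,0),(W_1,1),(W_2,1),\dots,(W_H,H)$, which has $2H$ distinct sites besides $o$. Let $p=9\sqrt\Theta$, which we may assume to be less than $1$. Let $U$ be $p^{-2H}$ times the conditional probability, given the percolation configuration, that this path is admissible. Then $\IE[U]=1$ and $\IE[U^2]\le\IE[p^{-2J}]$, where, with $W'$ an independent copy of $W$,
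\[
J=\big|\{1\le i\le H;\ W_i\in\{W'_{i-1},W'_i,W'_{i+1}\}\}\big| .
\]
Conditioning on $W'$, the Markov property and (\ref{2.5}) give $\IE[\binom Jj]\le(39\,\Theta)^j$. So $\IE[U^2]\le\sum_{j\ge0}(39\,\Theta/p^2)^j\le2$, and $\IP[U>0]\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop2.1}}]
Take $H=\lceil n/D^3\rceil$, so that $H\le n/D$ and $n/H\le D^3$. Write $q=q_H$ and $k=\lceil(\log D)^2\rceil$. By Lemmas \ref{lem2.2}--\ref{lem2.4}, for any $A>0$,
\begin{equation}\label{2.6}
\pi(4kq,\lceil An\rceil)\to1,\qquad\pi(18k\sqrt\Theta,n)\to1 .
\end{equation}
Paths made of one horizontal and one vertical step show that $1-\theta(p,1)\le e^{-Dp^2}$. So (\ref{2.2}), used with $H=k=1$, gives $\pi(2\sqrt{2\log n/D},n)\to1$. Combining this with (\ref{2.6}) and (\ref{0.4}), we find
\[
p_N^4\le Ck^2\,\Theta\,\log n/D\le D^{-1+o(1)} .
\]
This is the lower bound in (\ref{0.7}).

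Next let $m\ge c\,n\log D/D$ and $j=\lfloor m/H\rfloor$. We claim that $j\log D/\log n\to\infty$. If $n\le D^3$, then $j=m\to\infty$ and $\log n\le3\log D$. If $n>D^3$, then $j\ge cD^2$, while $\log n=o(D\log D)$ by (\ref{0.4}). The claim follows, and (\ref{2.4}) yields
\begin{equation}\label{2.7}
\pi(D^{-\ve}q,m)\le nD^{-\ve j}\to0,\ \mbox{ for any }\ve>0 .
\end{equation}
With $m=n$, (\ref{2.6}) and (\ref{2.7}) show that $p_N=q\,D^{o(1)}$. Since $q\ge1/(D+2)$, we get the upper bound in (\ref{0.7}). The two limits in (\ref{2.1}) now follow from (\ref{2.6}), and from (\ref{2.7}) with $m=\lfloor\eta h\rfloor$.

For the last claim we use $H=1$ and $q_1=\wh p$. By (\ref{2.4}), $\pi(\wh p/2,n)\le n2^{-n}$. By (\ref{2.2}) and (\ref{2.4}), $\pi(4\lceil8\log n\rceil\,\wh p,n)\to1$. Hence $\wh p/2\le p_N\le C\,\wh p\,\log n$.
\end{proof}

From now on $G$ need not be transitive.

\begin{proposition}\label{prop2.5}
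Under {\rm(\ref{0.4})} and {\rm(\ref{0.8})}, the sequence $u$ of {\rm(\ref{0.9})} is critical.
\end{proposition}

\begin{proof}
Since $n>D$, (\ref{1.2}) holds. Let $p=D^{-\ve}e^{-u}$. If $n\le D^2$, counting vertical edges gives $\pi(p,1)\le np^2=D^{-2\ve}$. If $n>D^2$, counting self-avoiding paths gives $\pi(p,m)\le n(3D^{-\ve})^m$, and $m=\lfloor\eta h\rfloor\ge\sqrt n$. This proves the second limit in (\ref{2.1}).

For the first limit we may assume that $\ve<\frac12$. Set
\[
J=\lceil2/\ve\rceil,\quad p=\frac{D^\ve e^{-u}}{J+1},\quad g=\lceil D^{\ve/2}\rceil,\quad k_0=\lceil8\log n\rceil,\quad K=\lceil2k_0/p\rceil,
\]
and $k_j=\min\{g^jk_0,K\}$, for $1\le j\le J$. We have $pD\ge cD^\ve$ and $\log n=o(D\log D)$. So $K\le Dk_0\le D^3$ and $k_J=K$. We also have $p^2n\ge cD^{2\ve}\max\{1,n/D^2\}$ and $k_0\le C\log D\cdot\max\{1,n/D^2\}$. Thus
\begin{equation}\label{2.8}
pD\ge2\kappa g,\qquad pn\ge2\kappa K .
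\end{equation}

Take independent configurations $\omega_0,\dots,\omega_J$ with parameter $p$. Their union has parameter at most $D^\ve e^{-u}$. We climb the cylinder one level at a time, starting from $k_0$ sites of level $0$ that are open in $\omega_0$. Suppose that we have selected a set $F$ of $k_{j-1}$ sites on level $z$, with $1\le j\le J$. By (\ref{0.8}) and (\ref{2.8}), the number of sites of $F\cup\Gamma(F)$ on this level that are open in $\omega_j$ is binomial with mean at least $2k_j$. We select $k_j$ of them, if possible. Once $K$ sites of level $z$ are selected, we select $k_0$ of the sites just above them that are open in $\omega_0$. Their number is binomial with mean at least $2k_0$.

Each selection, including the first, uses fresh variables and fails with conditional probability at most $e^{-k_0/4}\le n^{-2}$. After at most $Cn$ successful selections we have a crossing of $[0,\lceil An\rceil]$ that is open in the union.
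\end{proof}

The last result of this section says that on near-Ramanujan graphs, crossings resist the removal of sparse sets. Let $f(y)$ be the number of neighbors of $y$ in a non-empty set $F\subseteq G$. Then
\begin{equation}\label{2.9}
\sum_y\big(f(y)-D|F|/n\big)^2\le\sigma^2|F| .
\end{equation}
The Cauchy--Schwarz inequality turns this into Tanner's bound \cite{T84}:
\begin{equation}\label{2.10}
|\Gamma(F)|\ge n\,\Big(1+\frac{\sigma^2n}{D^2|F|}\Big)^{-1}.
\end{equation}

\begin{proposition}\label{prop2.6}
Assume that $\sigma\le D^{1/2+o(1)}$ and $n\ge D^6$. Let $b=\lceil n/D^5\rceil$, $M=\lceil An\rceil$ and $p=D^{\ve-1}$, with $0<\ve<\frac12$. With probability tending to one, whichever way one closes at most $b$ sites on each level, an open crossing of $[-M,M]$ remains.
\end{proposition}

\begin{proof}
Set $k_0=\lceil n/D^3\rceil$ and $k_1=\lfloor nD^{\ve/2-1}\rfloor$. Let $O,O'\subseteq G$ be the sets of open vertices on two consecutive levels. We claim that, except with probability $3e^{-k_0}$,
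\begin{itemize}
\item[i)] $|O\cap\Gamma(F)|>2|F|$, whenever $k_0\le|F|\le k_1$,
\item[ii)] $|O\cap\Gamma(F)\cap\Gamma(F')|>b$, whenever $|F|=|F'|=k_1$,
\item[iii)] $|O\cap O'|\ge n/D^2$.
\end{itemize}
By (\ref{2.10}), the binomial variable in i) has mean at least $\frac12D^{\ve/2}|F|$. In ii), (\ref{2.10}) gives $|\Gamma(F)\cap\Gamma(F')|\ge n/2$, so the mean is at least $\frac12D^{\ve/2}k_1$. There are at most $(eD^3)^k$ sets of size $k\ge k_0$. The Chernoff bound and a union bound thus give i) and ii). The mean in iii) is $nD^{2\ve-2}$, and the Chernoff bound applies again. Since $k_0\ge\sqrt n$, with probability tending to one i)--iii) hold on all levels of $[-M,M]$.

Now close at most $b$ sites of a level, and consider the components of what remains of $O$ in this level. By ii), at most one of them has $k_1$ or more vertices. The others contain fewer than $k_0$ vertices in total. Indeed, otherwise some union $F$ of them has $k_0\le|F|\le k_1$. Then every vertex of $O\cap\Gamma(F)$ is in $F$ or has been closed, and $|F|+b\le2|F|$ contradicts i).

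So all but $k_0+b$ vertices of $O$ lie in a single component. As $2(k_0+b)<n/D^2$, iii) shows that these components on consecutive levels are joined by a vertical edge.
\end{proof}

\section{The comparison with Bernoulli percolation}

We now return to the walk $X$. For $w\in E$, let $\tau_w$ be the hitting time of $w$, which is finite by recurrence, and let
\begin{equation}\label{3.1}
\alpha_w(r)=\int_0^r1\{X_{r'}\sim w\}\,dr',\qquad\xi_w=\alpha_w(\tau_w).
\end{equation}
When $w$ is the starting point, we let $\xi_w$ be instead an independent exponential variable with mean $1$. For any other site,
\begin{equation}\label{3.2}
\xi_w>\alpha_w(t)\ \Longrightarrow\ \tau_w>t\ \Longrightarrow\ \xi_w\ge\alpha_w(t).
\end{equation}
The next lemma is a special case of \cite{M71}, and we include its short proof.

\begin{lemma}\label{lem3.1}
The variables $\xi_w$, $w\in E$, are independent and exponential with mean $1$.
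\end{lemma}

\begin{proof}
The walk jumps to $w$ at rate $1$ while it sits at a neighbor of $w$. So for $w\ne X_0$, the process $m^w_r=1\{\tau_w\le r\}-\alpha_w(r\wedge\tau_w)$ is a martingale. No two of these martingales jump together. Given finitely many such sites and numbers $\beta_w\ge0$, the bounded process
\[
{\cal M}_r=\prod_w(1+\beta_w)^{1\{\tau_w\le r\}}\,e^{-\beta_w\alpha_w(r\wedge\tau_w)}
\]
satisfies $d{\cal M}_r={\cal M}_{r-}\sum_w\beta_w\,dm^w_r$, and is a martingale. Letting $r\to\infty$ gives $\IE[\prod_we^{-\beta_w\xi_w}]=\prod_w(1+\beta_w)^{-1}$.
\end{proof}

It remains to estimate $\alpha_w(t)$. For $w=(x,z)$ we have
\begin{equation}\label{3.3}
\alpha_w(t)=\int_0^t1\{Z_r=z\}\,1\{Y_r\sim x\}\,dr+\int_0^t1\{|Z_r-z|=1\}\,1\{Y_r=x\}\,dr .
\end{equation}
Given $Z$, both terms are additive functionals of $Y$ with time-dependent weights. We write $\ov f$ for the average of a function $f$ on $G$.

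\begin{lemma}\label{lem3.2}
Let $f:G\to[0,1]$ satisfy
\begin{equation}\label{3.4}
\max_y\int_0^\infty\big|\IE_y[f(Y_r)]-\ov f\,\big|\,dr\le\Theta,
\end{equation}
and let $\phi:[0,t]\to\{0,1\}$ be a step function. Set $\Phi=\int_0^t\phi(r)f(Y_r)\,dr$ and $\mu=\ov f\int_0^t\phi(r)\,dr$. Then for $y\in G$, $0<\delta\le\frac12$ and $\rho>0$,
\begin{equation}\label{3.5}
\IP_y\big[|\Phi-\mu|\ge4\delta\mu+2\rho\big]\le4\,e^{-\delta\rho/\Theta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g(r,y)=\int_r^t\phi(r')\,(\IE_y[f(Y_{r'-r})]-\ov f\,)\,dr'$. Then $|g|\le\Theta$ and $g(t,\cdot)=0$. Away from the jumps of $\phi$, we have $(\partial_r+\cL)g=-\phi\,(f-\ov f\,)$. For $\beta=\pm\delta/\Theta$, the function $\psi=1+\beta g$ takes its values in $[1-\delta,1+\delta]$, and
\[
\psi(r,Y_r)\,\exp\Big\{-\int_0^r\frac{(\partial_r+\cL)\psi}{\psi}(r',Y_{r'})\,dr'\Big\},\quad 0\le r\le t,
\]
is a martingale. Hence
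\[
\IE_y\Big[\exp\Big\{\beta\int_0^t\frac{\phi(r)\,(f(Y_r)-\ov f\,)}{\psi(r,Y_r)}\,dr\Big\}\Big]=\psi(0,y)\le2 .
\]
The exponent is at least $\beta\,(\frac\Phi{1+\delta}-\frac\mu{1-\delta})$ when $\beta>0$, and at least $|\beta|\,(\frac\mu{1+\delta}-\frac\Phi{1-\delta})$ when $\beta<0$. The claim follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop3.3}
Under {\rm(\ref{0.4})} and {\rm(\ref{1.2})}, for any $s>0$,
\begin{equation}\label{3.6}
\sup_{w=(x,z)\in E}\Big|\frac{\alpha_w(t)}u-\frac{\ell_z}h\Big|\to0,\ \mbox{ in probability}.
\end{equation}
\end{proposition}

\begin{proof}
The indicator of the neighbors of $x$ satisfies (\ref{3.4}), by the definition of $\Theta$. So does the indicator of $x$. To see this, set $a(r)=\IP_y[Y_r=x]-1/n$ and $b(r)=\IP_y[Y_r\sim x]-D/n$. The forward equation reads $a'=b-Da$, whence $\int_0^\infty|a|\le(1+\int_0^\infty|b|)/D\le\Theta$.

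We condition on $Z$, assume that $\cR_A$ occurs, and apply (\ref{3.5}) with $\rho=\delta u$ to both terms of (\ref{3.3}). The two values of $\mu$ are
\[
\frac{D\ell_z}n=\frac{u\,\ell_z}h\le Au,\qquad\frac{\ell_{z-1}+\ell_{z+1}}n\le\frac{2Au}D .
\]
So the difference in (\ref{3.6}) is at most $(12A+4)\delta+2A/D$, except with conditional probability $8e^{-\delta^2u/\Theta}$. It vanishes at all but $Cn^2$ sites, namely those with $|z|\le Ah+1$. By (\ref{0.4}) and (\ref{1.2}), $u/(\Theta\log n)\to\infty$, and a union bound applies. We conclude with Lemma \ref{lem1.1}, since $\delta$ can be taken small and $A$ large.
\end{proof}

For very large bases the union bound above is not available, and we turn to spectral estimates. For $V:G\to\IR$, let $\Lambda(V)$ be the top eigenvalue of $\cL+V$. If $V_r$ is piecewise constant in $r$, the Feynman--Kac formula and the Cauchy--Schwarz inequality give
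\begin{equation}\label{3.7}
\IE_y\Big[\exp\Big\{\int_0^tV_r(Y_r)\,dr\Big\}\Big]\le\sqrt n\,\exp\Big\{\int_0^t\Lambda(V_r)\,dr\Big\}.
\end{equation}
We will combine this with the standard bound
\begin{equation}\label{3.8}
\Lambda(V)\le\ov V/(1-\delta),\ \mbox{ if }0\le V\le\delta\lambda\mbox{ and }0<\delta<1 .
\end{equation}
To check (\ref{3.8}), take $g$ with $\ov{g^2}=1$ and write $g=\ov g+g_0$. Then $g^2\le\frac1{1-\delta}+\frac1\delta\,g_0^2$. So the average of $Vg^2$ is at most $\ov V/(1-\delta)+\lambda\,\ov{g_0^2}$, and the last term is dominated by the Dirichlet form of $g$.

\begin{proposition}\label{prop3.4}
Assume that $\sigma\le D^{1/2+o(1)}$ and $n\ge D^6$, and take $u=\log D$. For any finite $U\subset E$,
\begin{equation}\label{3.9}
\IP\big[\tau_w>t\mbox{ for all }w\in U\,\big|\,Z\big]\le\sqrt n\,\exp\Big\{-\frac\lambda n\sum_{(x,z)\in U}\ell_z\Big\}.
\end{equation}
Moreover, let $0<\ve<\frac13$ and $b=\lceil n/D^5\rceil$. The probability tends to zero that $\cR_A$ occurs, that $\max_z\ell_z\le(1-3\ve)h$, and that some level contains $b$ sites $w$ with $\alpha_w(t)>(1-\ve)u$.
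\end{proposition}

\begin{proof}
A function $g$ that vanishes on $F\subseteq G$ has variance at least $\frac{|F|}n\,\ov{g^2}$. So the semigroup of $Y$ killed on $F$ has $\ell^2$-norm at most $e^{-r\lambda|F|/n}$ at time $r$. Given $Z$, we apply this on each interval where $Z$ is constant, with $F$ the section of $U$ at the current level. As in (\ref{3.7}), this gives (\ref{3.9}).

For the second claim we condition on $Z$, and assume that $\cR_A$ occurs and $\max_z\ell_z\le(1-3\ve)h$. Only $Cn$ levels need to be considered. Note that $\lambda\ge D-\sigma\ge D/2$ and $b\ge n^{1/6}\ge D$. Put $b'=\lceil bD^{-1/4}\rceil$, so that $b'=o(b)$.

Fix a level $z$ and a set $B\subseteq G$ of size $b$, and let $f(y)$ be the number of neighbors of $y$ in $B$. By (\ref{2.9}), $f$ exceeds $D^{2/3}$ at no more than $4\sigma^2bD^{-4/3}\le b'$ vertices. So for some set $B'$ of size $b'$, (\ref{3.3}) yields
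\begin{equation}\label{3.10}
\sum_{x\in B}\alpha_{(x,z)}(t)\le\Phi_{B,z}+D\,\Psi_{B',z},
\end{equation}
where $\Psi_{B',z}$ is the time spent by $X$ in $B'\times\{z\}$ up to time $t$, and
\[
\Phi_{B,z}=\int_0^t\Big(1\{Z_r=z\}\,\min\{f(Y_r),D^{2/3}\}+1\{|Z_r-z|=1\}\,1_B(Y_r)\Big)\,dr .
\]

We first take for $V_r$ the integrand of $\Phi_{B,z}$ multiplied by $D^{1/4}$. Then $V_r\le D^{11/12}=o(\lambda)$ and $\int_0^t\ov V_r\,dr\le D^{1/4}(1-3\ve+2/D)\,ub$. By (\ref{3.7}) and (\ref{3.8}),
\[
\IP\big[\Phi_{B,z}\ge(1-2\ve)ub\,\big|\,Z\big]\le\sqrt n\,\exp\{-\ve D^{1/4}ub/2\}.
\]
There are at most $e^{6ub}$ choices for $B$. Next we take $V_r=\frac\lambda2\,1\{Z_r=z\}\,1_{B'}$, and find
\[
\IP\big[D\,\Psi_{B',z}\ge\ve ub\,\big|\,Z\big]\le\sqrt n\,\exp\{2ub'-\ve ub/4\}.
\]
There are at most $e^{6ub'}$ choices for $B'$. By two separate union bounds, with probability tending to one neither event occurs, for any $z$, $B$ and $B'$. The left-hand side of (\ref{3.10}) is then always less than $(1-\ve)ub$, which proves the claim.
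\end{proof}

\section{Conclusion of the proofs}

In view of Proposition \ref{prop1.2}, we have to verify (\ref{1.5}) and (\ref{1.6}). By Lemma \ref{lem1.1} it suffices to do so on the event $\cR_A$, for each fixed $A$. We set $M=\lceil An\rceil$, and use two simple observations.

\medskip
First, on $\cR_A$ the walk stays strictly between the levels $\pm M$ up to time $t$. So an unvisited crossing of $[-M,M]$ implies that $\ov T>t$.

\medskip
Second, let $m=\lfloor\eta h/3\rfloor$ and $I_j=[jm,(j+1)m]$, for $j\in\IZ$. On $\cR_A$, the event in (\ref{1.6}) implies that for some $|j|\le C$,
\begin{equation}\label{4.1}
\mbox{$\ell_z\ge(1+\ve)h$ for all $z\in I_j$, and $I_j$ has a crossing that is unvisited at time $t$.}
\end{equation}

\begin{proof}[Proof of Theorems {\rm\ref{theo0.1}} and {\rm\ref{theo0.2}}]
By Propositions \ref{prop2.1} and \ref{prop2.5}, the sequence $u$ is critical in both cases. The additional claims of Theorem \ref{theo0.1} follow from Proposition \ref{prop2.1}.

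We begin with (\ref{1.5}). Call $w$ open if $\xi_w>(1-\ve/2)u$. By Lemma \ref{lem3.1} this is Bernoulli percolation, with a parameter that tends to zero and is at least $D^{c}e^{-u}$. By (\ref{2.1}), with probability tending to one there is an open crossing of $[-M,M]$, and the starting point of the walk is closed. Suppose that $\max_z\ell_z\le(1-\ve)h$. By Proposition \ref{prop3.3}, outside an event of vanishing probability, $\alpha_w(t)\le(1-\ve/2)u$ for all $w$. The crossing is then unvisited, by (\ref{3.2}). This proves (\ref{1.5}).

For (\ref{1.6}), call $w$ open if $\xi_w\ge(1+\ve/2)u$. The parameter is now at most $D^{-c}e^{-u}$. By (\ref{2.1}), with probability tending to one none of the intervals $I_j$, $|j|\le C$, has an open crossing. By Proposition \ref{prop3.3} and (\ref{3.2}), outside an event of vanishing probability, a crossing as in (\ref{4.1}) would be open. This proves (\ref{1.6}), and hence (\ref{0.6}).

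\medskip
It remains to check (\ref{0.4}) and (\ref{0.8}) for the hypercube. Put $a=(1+e^{-2r})/2$ and $v=\tanh r$. If $x$ and $y$ are at distance $k$, then $\IP_y[Y_r=x]=a^Dv^k$. For $r\le1$ we get
\[
\IP_y[Y_r\sim x]=a^D\big(kv^{k-1}+(D-k)v^{k+1}\big)\le e^{-cDr}(C+Dr),
\]
and the integral of the right-hand side is at most $C/D$. For $r\ge1$, since $\lambda=2$,
\[
\big|\IP_y[Y_r=x]-2^{-D}\big|\le\IP_x[Y_r=x]-2^{-D}\le e^{-2(r-1)}\,e^{-cD}.
\]
Hence $\Theta\le C/D$, and $\Theta\log n$ is bounded. This gives (\ref{0.4}).

A set of $k$ vertices of the hypercube spans at most $\frac12k\log_2k$ edges, see \cite{H76}. The set $F\cup\Gamma(F)$ spans at least $D|F|/2$ edges, and has at most $D^5$ vertices when $|F|\le D^3$. So (\ref{0.8}) holds with $\kappa=5\log_2D$. Here $u=\log D$, and (\ref{0.10}) follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{theo0.3}}]
Passing to subsequences, we may assume that either $n\le D^6$ for all $N$, or $n\ge D^6$ for all $N$. Recall that $\lambda\ge D-\sigma$. In the first case (\ref{0.4}) follows from (\ref{1.1}), and (\ref{0.8}) from (\ref{2.10}), so Theorem \ref{theo0.2} applies. This covers the complete graph, for which $\sigma=1$ and $u=\frac12\log n$.

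Assume now that $n\ge D^6$, so that $u=\log D$. Call $w$ open if $\xi_w>(1-\ve)u$, which has probability $D^{\ve-1}$. We then close the starting point and all sites with $\alpha_w(t)>(1-\ve)u$. On $\cR_A\cap\{\max_z\ell_z\le(1-3\ve)h\}$, outside an event of vanishing probability, this closes at most $b$ sites per level, by Proposition \ref{prop3.4}. By Proposition \ref{prop2.6}, with probability tending to one an open crossing of $[-M,M]$ survives any such operation. It is unvisited by (\ref{3.2}). This proves (\ref{1.5}), with $3\ve$ in place of $\ve$.

A crossing of $I_j$ contains a self-avoiding path with $m$ steps, which starts on the lowest level of $G\times I_j$ and stays in this set. There are at most $n(D+2)^m$ such paths. When $\ell_z\ge(1+\ve)h$, we have $\lambda\ell_z/n\ge(1+\ve/2)u$. So by (\ref{3.9}) the probability of (\ref{4.1}) is at most $n^{3/2}(3D^{-\ve/2})^m$. This tends to zero because $m\ge\sqrt n$, and (\ref{1.6}) follows.
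\end{proof}

\begin{remark}\label{rem4.1}\rm
1) Some mixing assumption is necessary. Remove one edge from each of two copies of the complete graph $K_{D+1}$, and restore regularity with two edges between the copies. This base satisfies (\ref{0.8}). Start the walk away from the two new edges. It then crosses one of them within $k$ steps with probability at most $2k/D^2$, and until it does, a whole vertical line is unvisited. So $T_N$ is at least of order $n^2$, whereas (\ref{0.6}) would give $n(\log n)^2$.

\medskip
2) The threshold of Theorem \ref{theo0.1} can differ from (\ref{0.9}). Let $G$ be the Cartesian product $K_{k^2}\times K_k\times K_k$. Then $\lambda=k$, $n=k^4$ and $D\sim k^2$, so that (\ref{0.4}) holds and (\ref{0.9}) is equivalent to $\log D$. A shortest open path never makes two consecutive steps in the first factor. Hence
\[
\chi(p)\le(1+pk^2)\sum_{j\ge0}\big(2pk(1+pk^2)\big)^j .
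\]
This shows that $\wh p\ge k^{-3/2-\ve}$ for any $\ve>0$, and so $\log(1/p_N)\le(\frac34+o(1))\log D$.

\medskip
3) Several questions remain. We do not know whether the constant $\frac14$ in (\ref{0.7}) can always be replaced by $\frac12$, its value for the complete graph. Nor do we know whether Theorem \ref{theo0.1} extends to transitive expanders with $\log n$ much larger than $D\log D$. The tori $(\IZ/N\IZ)^d$ with $d\to\infty$ and $N$ arbitrary are also not covered. Their analysis would have to combine the present comparison with a multi-scale argument such as that of \cite{S11}. \hfill$\square$
\end{remark}

\end{document}
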